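\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\x}{\tilde\chi}
\newcommand{\M}{\mathcal M}
\newcommand{\sS}{\mathsf S}\newcommand{\sT}{\mathsf T}\newcommand{\sW}{\mathsf W}
\newcommand{\sV}{\mathsf V}\newcommand{\sU}{\mathsf U}\newcommand{\sY}{\mathsf Y}
\newcommand{\sX}{\mathsf X}
\title{The second largest eigenvalue of Cayley graphs on symmetric groups generated by cycles or by a conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $C(n,I)$ be the set of cycles in $S_n$ whose length belongs to $I$. Li, Xia and Zhou showed that at most four irreducible representations can attain the strictly second largest eigenvalue of $\Cay(S_n,C(n,I))$, and left five families undecided. We determine these representations, and hence the multiplicity, for every $n\ge7$ and every $I$. This proves one of their two conjectures and disproves the other. We then pass from cycles to arbitrary permutations. For every $n$, a nonlinear irreducible normalized character has absolute value at most $(f-1)/(n-1)$ on a permutation with $f\ge2$ fixed points, and we find all cases of equality. Finally, we prove the conjecture of Parzanchevski and Puder that, for $n\ge17$ and any single conjugacy class, the eigenvalue is attained by one of eight specified representations.
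\end{abstract}

\section{Introduction}

All graphs here are finite and simple. The \emph{strictly second largest eigenvalue} of a regular graph is the largest adjacency eigenvalue below its degree. A subset $\Sigma\subseteq S_n\setminus\{1\}$ is \emph{normal} if it is a union of conjugacy classes. The Cayley graph $\Cay(S_n,\Sigma)$ joins $g$ to $g\sigma$ for each $\sigma\in\Sigma$, and its eigenvalues are then indexed by the partitions of $n$. The graph has the \emph{Aldous property} \cite{LXZ0} if its strictly second largest eigenvalue is attained by $(n-1,1)$. The name refers to Aldous' conjecture on sets of transpositions, proved by Caputo, Liggett and Richthammer \cite{CLR}.

The class of $k$-cycles was treated in \cite{DS} for $k=2$, in \cite{SZ} for $k=n-1,n$, and in \cite{MR} for $n-k$ small. Li, Xia and Zhou \cite{LXZ} handled all $k$ and, more generally, the set $C(n,I)$ of cycles with length in $I$, where $\emptyset\ne I\subseteq\{2,\dots,n\}$. For $n\ge7$ they reduced the problem to at most four partitions. In five families they did not determine which partitions occur, or the multiplicity, and they posed two conjectures about these families.

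Results for other classes have required $n$ to be sufficiently large. Using the asymptotic bounds of Larsen and Shalev \cite{LS}, Parzanchevski and Puder \cite[Proposition 2.3]{PP} proved that for large $n$ the partition $(n-1,1)$ has the largest nonlinear normalized character on every permutation with at least two fixed points. This is the input to \cite{LXZ0} and to the recent classification of Lv and Zhou \cite[Theorem 1.3]{LZ}. To describe the remaining classes, put
\begin{gather*}
\sS=(n-1,1),\quad \sT=(n-2,2),\quad \sW=(n-2,1^2),\quad \sV=(n-3,3),\\
\sU=(n-3,2,1),\quad \sY=(n-3,1^3),\quad \sX=(n-4,4),
\end{gather*}
and let a prime denote the conjugate partition. By \cite[Theorem 1.7]{PP} there is an $N_0$ such that, for $n\ge N_0$ and any single class, the eigenvalue is attained by a member of
\[\mathcal E=\{\sS,\sS',\sT,\sT',\sW',\sV,\sU,\sX\}.\]
This fails for $n=16$, and \cite[Conjecture 1.8]{PP} asserts that $N_0=17$ works.

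We obtain three results. First, we settle the five families (Theorems \ref{t:n1}, \ref{t:even} and \ref{t:odd}); Table \ref{tab:main} is a summary. At most two partitions attain the eigenvalue, apart from an explicit family in which four do. Conjecture 4.1 of \cite{LXZ} is true, while Conjecture 6.1 fails for infinitely many $n$, for example for $n=23$ and $I=\{19,22,23\}$. Several rows of the table depend on the sign of an explicit sum. We do not know whether $\Delta_2=0$, or a tie in the last row, ever occurs; the theorems cover these possibilities.

Second, we prove the sharp bound for two or more fixed points for every $n$ (Theorem \ref{t:two}). This extends the reduction behind \cite[Theorem 3.5]{LXZ} from cycles to all normal sets of such permutations, and gives \cite[Theorem 1.3]{LZ} for all $n\ge5$. Third, we prove the conjecture of Parzanchevski and Puder (Theorem \ref{t:PP}). The finite checks in its proof can be done by hand.

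\begin{table}[ht]\centering\small
\begin{tabular}{llll}\toprule
Family & Condition & Partitions & Multiplicity\\\midrule
$n$ even, $n-1\in I$, & $\Delta_1>0$ & $\sS,\sS'$ & $2d_\sS^2$\\
all of $I$ odd & $\Delta_1<0$ & $\sU,\sU'$ & $2d_\sU^2$\\\midrule
$n$ odd, $\max I=n-1$ & $\Delta_2>0$, all of $I^*$ odd & $\sS,\sS'$ & $2d_\sS^2$\\
 & $\Delta_2>0$, otherwise & $\sS$ & $d_\sS^2$\\
 & $\Delta_2=0$ & $\sS,\sT'$ & $d_\sS^2+d_\sT^2$\\
 & $\Delta_2<0$ & $\sT'$ & $d_\sT^2$\\\midrule
$n$ even, $n\in I$ & $I=\{n-1,n\}$ & $(1^n),\sS'$ & $1+d_\sS^2$\\
(exceptions for $n\le12$ & $n-1\in I$, $\max I^*$ odd & $(1^n)$ & $1$\\
in Theorem \ref{t:even}) & otherwise & $\sS'$ & $d_\sS^2$\\\midrule
$n$ odd, $n-1,n\in I$, & $\Delta_4>0$ & $(1^n)$ & $1$\\
all of $I^*$ odd & $\Delta_4=0$ & $(1^n),\sT',\sW,\sW'$ & $1+d_\sT^2+2d_\sW^2$\\
 & $\Delta_4<0$ & $\sT'$ & $d_\sT^2$\\\midrule
$n$ odd, $n-1,n\in I$ & some $k\in I^*$ even & \multicolumn{2}{l}{$(1^n)$, $\sT'$ or $\sW$, as in Theorem \ref{t:odd}(b)}\\\bottomrule
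\end{tabular}
\caption{The cases left open in \cite{LXZ}. Here $I^*=I\setminus\{n-1,n\}$, $d_\zeta$ is the dimension, and the sums $\Delta_i$ are defined in Sections \ref{s:n1} and \ref{s:n}.}\label{tab:main}
\end{table}

Section \ref{s:pre} collects the tools. Section \ref{s:two} treats permutations with at least two fixed points, Sections \ref{s:n1} and \ref{s:n} complete the study of $C(n,I)$, and Section \ref{s:PP} deals with a single conjugacy class.

\section{Preliminaries}\label{s:pre}

Standard facts are taken from \cite{JK,Mac}. For $\zeta\vdash n$, let $\chi_\zeta$ be the irreducible character, $d_\zeta$ its degree, and $\x_\zeta=\chi_\zeta/d_\zeta$. Let $d_{\zeta/\mu}$ count the standard tableaux of shape $\zeta/\mu$. We have $\chi_{\zeta'}=\mathrm{sgn}\cdot\chi_\zeta$. The \emph{level} of $\zeta$ is $n-\max\{\zeta_1,\zeta_1'\}$, and $\zeta$ is \emph{linear} if its level is $0$. For $n\ge5$, every nonlinear $\zeta$ has $d_\zeta\ge n-1$, with equality only for $\sS,\sS',(3,3),(2^3)$.

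For normal $\Sigma$, the eigenvalues of $\Cay(S_n,\Sigma)$ are
\begin{equation}\label{e:eig}
\lambda_\zeta=\sum_{\sigma\in\Sigma}\x_\zeta(\sigma),
\end{equation}
and $\zeta$ contributes $d_\zeta^2$ to the multiplicity \cite{DS}. We write $\M$ for the set of partitions attaining the strictly second largest eigenvalue, and $c_k=c_k(\sigma)$ for the number of $k$-cycles of $\sigma$. Table \ref{tab:ch} is extracted from \cite[Table 1]{PP}.

\begin{table}[ht]\centering
\begin{tabular}{ccc}\toprule
$\zeta$ & $d_\zeta$ & $\chi_\zeta$\\\midrule
$\sS$ & $n-1$ & $c_1-1$\\
$\sT$ & $n(n-3)/2$ & $c_1(c_1-3)/2+c_2$\\
$\sW$ & $(n-1)(n-2)/2$ & $(c_1-1)(c_1-2)/2-c_2$\\
$\sV$ & $n(n-1)(n-5)/6$ & $c_1(c_1-1)(c_1-5)/6+(c_1-1)c_2+c_3$\\
$\sU$ & $n(n-2)(n-4)/3$ & $c_1(c_1-2)(c_1-4)/3-c_3$\\
$\sY$ & $(n-1)(n-2)(n-3)/6$ & $(c_1-1)(c_1-2)(c_1-3)/6-(c_1-1)c_2+c_3$\\\bottomrule
\end{tabular}
\caption{Characters of level at most three}\label{tab:ch}
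\end{table}

A \emph{$k$-strip} of $\zeta$ is a removable border strip with $k$ boxes, and a \emph{corner} is a $1$-strip. The Murnaghan--Nakayama rule says that if $\sigma^-$ is obtained by deleting a $k$-cycle of $\sigma$, then $\chi_\zeta(\sigma)=\sum_R\pm\chi_{\zeta-R}(\sigma^-)$, summed over the $k$-strips $R$. These strips correspond to the corners of the $k$ partitions in the $k$-quotient. A partition with $t$ corners has at least $\max\{t,2t-1\}$ boxes, so the number $h$ of $k$-strips satisfies
\begin{equation}\label{e:strips}
h\le\min\{w,(w+k)/2\},\qquad w=\lfloor n/k\rfloor .
\end{equation}
The next lemma uses the classical expansion that underlies character polynomials. Put
\[F_r(n)=\binom nr-\binom n{r-1}=\frac{n(n-1)\cdots(n-r+2)(n-2r+1)}{r!}.\]

\begin{lem}\label{l:thin}
Let $\zeta=(n-r,\eta)$, where $1\le r\le n/2$ and $\eta\vdash r$ has $\ell$ rows.

{\rm(a)} We have $d_\zeta\ge d_\eta\binom nr\frac{n-2r+\ell}{n-r+\ell}\ge d_\eta F_r(n)$.

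{\rm(b)} Divide the cycles of $\sigma$ into two groups $\tau$ and $\pi$, where $\tau$ has type $\emptyset$, $(1)$, $(1^2)$ or $(2,1)$. Let $Z$ count the sets of cycles of $\pi$ of total length at most $r$, omitting those of total length $r-1$ if $c_1(\tau)=1$. Then $|\chi_\zeta(\sigma)|\le Zd_\eta$, and so $|\x_\zeta(\sigma)|\le Z/F_r(n)$.
\end{lem}

\begin{proof}
(a) With $a=n-r$, the hook-length formula gives
$d_\zeta=\binom nrd_\eta\prod_{i\le\eta_1}\frac{a+1-i}{a+1-i+\eta_i'}$.
The first factor in the product is $a/(a+\ell)$. Put $r_i=\eta_2'+\dots+\eta_i'\ge i-1$. For $i\ge2$ the $i$-th factor is at least $(a-r_i)/(a-r_{i-1})$, and these bounds telescope to $(a-r+\ell)/a$.

(b) Expanding the Jacobi--Trudi determinant along its first row gives
\[\chi_\zeta(\sigma)=\Big\langle s_\eta,\ E\prod_k(1+p_k)\Big\rangle,\qquad E=\sum_{t\ge0}(-1)^te_t,\]
with one factor for each cycle of $\sigma$, of length $k$. Write $E\prod_{k\in\tau}(1+p_k)=\sum_\kappa a_\kappa s_\kappa$. By the same formula, for large $N$ the coefficient $a_\kappa$ is the value of $\chi_{(N-|\kappa|,\kappa)}$ on the product of $\tau$ and one long cycle. At most one strip has the length of that cycle. Thus $a_\kappa$ is $0$ or, up to sign, an irreducible character value of $\tau$, and $|a_\kappa|\le1$. Also $a_{(1)}=c_1(\tau)-1$. A set $B$ of cycles of $\pi$ of total length $b$ contributes $\sum_{\kappa\vdash r-b}a_\kappa\chi_{\eta/\kappa}(B)$, whose absolute value is at most $\sum_\kappa d_{\eta/\kappa}\le d_\eta$.
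\end{proof}

Let $x$ and $y$ be the values of $\x_\zeta$ on a $3$-cycle and on a double transposition. If $C_i$ is the sum of the $i$-th powers of the contents of $\zeta$, then the formulas of Frobenius and Ingram read
\begin{equation}\label{e:xy}
x=\frac{3C_2-3\binom n2}{n(n-1)(n-2)},\qquad y=\frac{4\big(C_1^2-3C_2+n(n-1)\big)}{n(n-1)(n-2)(n-3)}.
\end{equation}

\begin{lem}\label{l:gain}
Let $\sigma^-\in S_{n-t}$ be obtained from $\sigma$ by deleting a group $\pi$ of cycles. Then
\[|\x_\zeta(\sigma)|\le\gamma\max_{\mu\subset\zeta,\ \mu\vdash n-t}|\x_\mu(\sigma^-)|,\qquad
\gamma=\begin{cases}1-\frac{2(t-2)}{3(t-1)}(1-x)&\text{if $\pi$ is a $t$-cycle, $t\ge3$},\\ \frac{1+y}2&\text{if $\pi$ has type $(2,2)$}.\end{cases}\]
\end{lem}

\begin{proof}
Let $\nu$ be the shape occupied by $1,\dots,t$ in a uniformly random standard tableau of shape $\zeta$. Restriction to $S_t\times S_{n-t}$ gives the inequality with $\mathbb E|\x_\nu(\pi)|$ in place of $\gamma$, and also gives $\x_\zeta(\pi)=\mathbb E\x_\nu(\pi)$. Hence $1,2,3$ occupy $(2,1)$ with probability $\frac23(1-x)$. In that event $\nu$ is nonlinear, and $|\x_\nu|\le1/(t-1)$ on a $t$-cycle. For type $(2,2)$, the value $v=\x_\nu(\pi)$ is $1$ or $-\frac13$, so $|v|=(1+v)/2$.
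\end{proof}

Sections \ref{s:n1} and \ref{s:n} start from the following reduction.

\begin{thm}[{\cite[Table 1 and Theorems 3.5, 4.6, 5.4, 6.3]{LXZ}}]\label{t:LXZ}
Let $n\ge7$ and $\Sigma=C(n,I)$.

{\rm(a)} If $n$ is even, $n-1\in I$ and all of $I$ is odd, then $\M\subseteq\{\sS,\sS',\sU,\sU'\}$.

{\rm(b)} If $n$ is odd and $\max I=n-1$, then $\M\subseteq\{\sS,\sS',\sU,\sT'\}$.

{\rm(c)} If $n$ is even and $n\in I$, then $\M\subseteq\{(1^n),\sS',\sW\}$, and $(1^n)\notin\M$ if $n-1\notin I$.

{\rm(d)} If $n$ is odd and $n-1,n\in I$, then $\M\subseteq\{(1^n),\sT',\sW,\sW'\}$.
\end{thm}

For every other $I$, the set $\M$ is determined in \cite{LXZ} and has at most two elements.

\section{$\Cay(S_n,\Sigma)$ with at least two fixed points}\label{s:two}

\begin{lem}\label{l:key}
Suppose $\zeta\vdash n$ has level at least $2$ and is not a rectangle, and $2\le k\le(n-2)/2$. Then
$\sum_Rd_{\zeta-R}<\frac{n-k-1}{n-1}\,d_\zeta$,
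where $R$ runs over the $k$-strips of $\zeta$.
\end{lem}

\begin{proof}
For a corner $u$ of $\nu\vdash m\ge2$, the hook-length formula gives
\begin{equation}\label{e:corner}
\frac{d_{\nu-u}}{d_\nu}=\frac1m\prod\frac{h}{h-1}\ge\frac1{m-1},
\end{equation}
where $h$ runs over the hook lengths of the other boxes in the row and column of $u$. Up to conjugation, equality requires that $\nu=(m-1,1)$ and that $u$ lie in the second row.

Let $k=2$ and put $p_u=d_{\zeta-u}/d_\zeta$. For distinct corners $u,v$, deleting $u$ changes just one hook length in the product for $v$, say from $H\le n$ to $H-1$. Therefore
\[\frac{d_{\zeta-u-v}}{d_\zeta}=\frac n{n-1}\cdot\frac{(H-1)^2}{H(H-2)}\,p_up_v\ge\frac{n-1}{n-2}\,p_up_v .\]
Since there are at least two corners, $\frac1{n-1}<p_u<\frac{n-2}{n-1}$. Summing over ordered pairs of distinct corners, we get, for any fixed corner $u_0$,
\[1-\sum_R\frac{d_{\zeta-R}}{d_\zeta}=\sum_{u\ne v}\frac{d_{\zeta-u-v}}{d_\zeta}\ge\frac{n-1}{n-2}\cdot2p_{u_0}(1-p_{u_0})>\frac2{n-1}.\]

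Let $k\ge3$ and $\theta=\frac{n-1}{n-k-1}<2$. We assign to each $R$ its own terms of $d_\zeta=\sum_{\mu\vdash n-k}d_{\zeta/\mu}d_\mu$, with total greater than $\theta d_{\zeta-R}$. If $R$ is not a single row or column, it has at least two standard fillings, and its own term suffices.

Otherwise, let $v$ be the end of $R$ that is not a corner of $\zeta$, and choose a corner $u\notin R$ of $\zeta$. The removable skew shape $R^*=(R\setminus\{v\})\cup\{u\}$ has two components, of sizes $k-1\ge2$ and $1$. It therefore has $k$ standard fillings, is not a strip, and determines $R$. Both $u$ and $v$ are corners of $\nu=\zeta-(R\setminus\{v\})\vdash n-k+1$. The inequality \eqref{e:corner} for $u$ is strict, as $\zeta\ne\sS,\sS'$. Thus
\[d_{\zeta-R}=d_{\nu-v}\le d_\nu-d_{\nu-u}<(n-k-1)d_{\zeta-R^*}.\]
The terms of $R$ and $R^*$ now total $d_{\zeta-R}+kd_{\zeta-R^*}>\theta d_{\zeta-R}$.
\end{proof}

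\begin{thm}\label{t:two}
Let $1\ne\sigma\in S_n$ have $f\ge2$ fixed points, and let $\zeta\vdash n$ be nonlinear. Then
\[|\x_\zeta(\sigma)|\le\frac{f-1}{n-1}.\]
Equality holds if and only if $\zeta\in\{\sS,\sS'\}$, or $f=2$ and one of the following holds:
{\rm(i)} $\sigma^2=1$ and $\zeta\in\{\sW,\sW'\}$;
{\rm(ii)} $\zeta\in\{(3,3),(2^3)\}$;
{\rm(iii)} $\sigma$ has type $(3^2,1^2)$ and $\zeta\in\{(4,4),(2^4)\}$.
\end{thm}

\begin{proof}
We use induction on $n$. We may assume that $\zeta$ has level at least $2$, and may conjugate $\zeta$ freely. If $f\ge3$ we argue as in \cite{PP}: by the branching rule, $\x_\zeta(\sigma)$ is an average of nonlinear normalized characters of $S_{n-1}$, so $|\x_\zeta(\sigma)|\le\frac{f-2}{n-2}<\frac{f-1}{n-1}$. Now let $f=2$.

\emph{Case 1: $\zeta=(a^b)$ with $a\ge b\ge2$.} For $n\le11$ the shapes are $(2,2),(3,3),(4,4),(3^3),(5,5)$, of degrees $2,5,14,42,42$. The character tables give $\max_\sigma|\chi_\zeta(\sigma)|=0,1,2,2,2$, with equality in the theorem exactly in (ii) and (iii).

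Let $n\ge12$. Here $C_1=n(a-b)/2$, $C_2=n(2a^2+2b^2-3n-1)/6$ and $a^2+b^2\le n^2/4+4$. So \eqref{e:xy} gives
\[x\le\frac{n-10}{4(n-1)},\qquad y\le\frac{n^2-10n+36}{4(n-1)(n-3)}<\frac{n-9}{n-1}.\]
If $\sigma$ has a $t$-cycle with $3\le t\le(n-2)/2$, delete it. Since $(t-2)(n+2)>2t(t-1)$, Lemma \ref{l:gain} applies with $\gamma<\frac{n-t-1}{n-1}$. If $\sigma$ has two $2$-cycles, delete them; the same holds with $t=4$. In both cases each $\mu$ has more than $n/2$ boxes and so is nonlinear, and induction gives the strict inequality. Otherwise $\sigma$ has a cycle of length at least $n-4>a+b-1$, and $\chi_\zeta(\sigma)=0$.

\emph{Case 2: $\zeta$ is not a rectangle.} If $\sigma$ is an $(n-2)$-cycle, then $|\chi_\zeta(\sigma)|\le1$ by \eqref{e:strips}, while $d_\zeta>n-1$. Otherwise the least length $k\ge2$ of a nontrivial cycle is at most $(n-2)/2$. If $\zeta-R$ is nonlinear for every $k$-strip $R$, then induction and Lemma \ref{l:key} give
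\[|\chi_\zeta(\sigma)|\le\frac1{n-k-1}\sum_Rd_{\zeta-R}<\frac{d_\zeta}{n-1}.\]

Finally, suppose $\zeta-R=(n-k)$. A strip meeting both the first and the second row would have more than $n-k>k$ boxes, so $\zeta=(n-k,\eta)$. If $k=2$, then $\chi_\sT=c_2-1$ and $\chi_\sW=-c_2$ with $1\le c_2\le(n-2)/2$. This gives the bound, with equality exactly in (i). If $k\ge3$, Lemma \ref{l:thin}(b) applies with $\tau=(1^2)$ and $Z=1+c_k\le(n+1)/3$. As $F_k(n)\ge\frac3{n-2}\binom n3=\binom n2$, the strict inequality follows.
\end{proof}

Summing over $\Sigma$ in \eqref{e:eig}, we obtain the following.

\begin{cor}
Let $n\ge5$, and let $\Sigma$ be a nonempty normal set whose elements have at least two fixed points. The strictly second largest eigenvalue of $\Cay(S_n,\Sigma)$ is $\lambda_\sS$ if $\Sigma\subseteq A_n$, and $\max\{\lambda_\sS,\lambda_{(1^n)}\}$ otherwise. If $n\ge7$, then $\M\subseteq\{\sS,\sS',(1^n)\}$ unless $\Sigma$ is the single class in {\rm(i)} or {\rm(iii)}.
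\end{cor}

\section{$\Cay(S_n,C(n,I))$ with $\max I=n-1$}\label{s:n1}

In this section and the next, $n\ge7$, $\Sigma=C(n,I)$ and $J=\{n-k:k\in I\}$. Write $\x_\zeta(j)$ for the value on a cycle with $j$ fixed points, and $[P]$ for the indicator of a statement $P$. Then
\begin{equation}\label{e:cyc}
\lambda_\zeta=\sum_{j\in J}\frac{n!}{(n-j)\,j!}\,\x_\zeta(j).
\end{equation}
Our first lemma is \cite[Conjecture 4.1]{LXZ}.

\begin{lem}\label{l:conj}
If $n$ is odd and $\max I=n-1$, then $\lambda_\sU<\max\{\lambda_\sS,\lambda_{\sT'}\}$.
\end{lem}

\begin{proof}
Put $\theta=\frac{3(n-3)}{2(n-2)(n-4)}\le\frac25$. Then $\x_\sS(1)=0$ and $0<\x_\sU(1)=\theta\x_{\sT'}(1)$, which settles $J=\{1\}$. It now suffices to prove that
\[\x_\sU(j)<(1-\theta)\x_\sS(j)+\theta\x_{\sT'}(j)\qquad(2\le j\le n-2).\]
By Theorem \ref{t:two}, the right side is at least $(1-2\theta)\x_\sS(j)>0$. For $j\le4$ the left side is at most $0$. For $j\ge5$, the function $j(j-2)(j-4)/(j-1)$ is increasing, so
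\[\frac{\x_\sU(j)}{\x_\sS(j)}\le\frac{(n-1)(n-6)}{n(n-3)}.\]
This is less than $1-2\theta$ when $n^3-12n^2+41n-48>0$, hence for $n\ge9$. For $n=7$ and $j=5$ the required inequality is $\frac17<\frac8{35}$.
\end{proof}

Define
\begin{align*}
\Delta_1&=\sum_{j\in J}\frac{a_j}{j!},\qquad a_j=(j-1)(n-1)(n+j-5)-3+(n-1)[j=n-3],\\
\Delta_2&=\sum_{j\in J}\frac{(j-1)n(n-3)-(-1)^j(n-1)\big(j(j-3)+2[j=n-2]\big)}{(n-j)\,j!}.
\end{align*}

\begin{thm}\label{t:n1}
Suppose $n\ge7$ and $\max I=n-1$.

{\rm(a)} If $n$ is even and all of $I$ is odd, then $\Delta_1\ne0$. We have $\M=\{\sS,\sS'\}$ if $\Delta_1>0$, and $\M=\{\sU,\sU'\}$ if $\Delta_1<0$.

{\rm(b)} If $n$ is odd and all of $I^*$ is odd, then $\Delta_2\ne0$. We have $\M=\{\sS,\sS'\}$ if $\Delta_2>0$, and $\M=\{\sT'\}$ if $\Delta_2<0$.

{\rm(c)} If $n$ is odd and $I^*$ contains an even number, then $\M$ is $\{\sS\}$, $\{\sS,\sT'\}$ or $\{\sT'\}$ according as $\Delta_2$ is positive, zero or negative.
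\end{thm}

\begin{proof}
Let $m=\max J$.

(a) Conjugate partitions have equal eigenvalues, and \eqref{e:cyc} with Table \ref{tab:ch} gives $\lambda_\sS-\lambda_\sU=\frac{(n-3)!}{n-4}\Delta_1$. By Theorem \ref{t:LXZ}(a), it remains to show that $\Delta_1\ne0$. If $m=1$, then $\Delta_1=-3$. Otherwise, as all of $J$ is odd, $m!\Delta_1\equiv a_m\pmod{m(m-1)}$. If $m\ne n-3$, then $a_m$ is odd. If $m=n-3\ge5$, then $a_m\equiv3\pmod m$.

(b), (c) By Theorem \ref{t:LXZ}(b) and Lemma \ref{l:conj}, $\M\subseteq\{\sS,\sS',\sT'\}$. We have $\lambda_\sS-\lambda_{\sT'}=\frac{(n-2)!}{n-3}\Delta_2$. Also $\lambda_{\sS'}\le\lambda_\sS$, with equality exactly when all of $I^*$ is odd. In that case every $j\in J\setminus\{1\}$ is even, and
\[\Delta_2=-2+\sum_{j\in J\setminus\{1\}}\frac{(j-1)(n-1)+2}{j!}.\]
This is nonzero for $m\le2$. For $m\ge4$ it is nonzero because $m!\Delta_2\equiv2\pmod{m-1}$.
\end{proof}

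Part (a) also answers the question in \cite[Remark 4.2]{LXZ}: the four partitions there never attain the eigenvalue simultaneously. By \cite[Corollaries 4.7, 5.5 and 6.4]{LXZ}, the Aldous property fails for all other $I$ that meet $\{n-1,n\}$. The next statement therefore completes \cite[Corollary 3.6]{LXZ} to a full classification.

\begin{cor}
Suppose $n\ge7$ and $I\cap\{n-1,n\}\ne\emptyset$. Then $\Cay(S_n,C(n,I))$ has the Aldous property if and only if $n\notin I$ and either $n$ is odd and $\Delta_2\ge0$, or $n$ is even, all of $I$ is odd and $\Delta_1>0$.
\end{cor}

\section{$\Cay(S_n,C(n,I))$ with $n\in I$}\label{s:n}

\begin{lem}\label{l:even}
Suppose $n\ge8$ is even and $n\in I$. Then $\lambda_{\sS'}>\lambda_\sW$, with the following exceptions.

{\rm(i)} Equality holds if $n=8$ and $I^*=\{6\}$ or $\{2,3,6\}$.

{\rm(ii)} We have $\lambda_{\sS'}<\lambda_\sW$ if $n=8$ and $I^*=\{2,6\}$. The same holds if $n\le12$, $\{n-4,n-2\}\subseteq I$ and $n-3\notin I$, unless $n=12$, $7\in I$ and $6\notin I$.
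\end{lem}

\begin{proof}
By \eqref{e:cyc}, $\lambda_{\sS'}-\lambda_\sW=n(n-3)!\,\Delta_3$, where $\Delta_3=\frac{n-4}n+\sum_{j\in J,\,j\ge2}t_j$ and
\[t_j=\frac{j-1}{j!}\quad(j\text{ odd}),\qquad t_j=-\frac{(j-1)(n+j-4)-2[j=n-2]}{(n-j)\,j!}\quad(j\text{ even}).\]
Thus $t_2=-\frac12$, $t_3=\frac13$ and $t_5=\frac1{30}$. For even $j$ we have $|t_j|<1/(j-2)!$, so any sum of terms with $j\ge7$ has absolute value less than $\frac1{700}$. For $n\ge14$ it follows that $\Delta_3>\frac57-\frac12-\frac7{40}-\frac1{72}-\frac1{700}>0$. For $n=8,10,12$, the triple $(\frac{n-4}n,t_4,t_6)$ is respectively
\[(\tfrac12,-\tfrac14,-\tfrac1{30}),\qquad(\tfrac35,-\tfrac5{24},-\tfrac1{48}),\qquad(\tfrac23,-\tfrac3{16},-\tfrac7{432}),\]
and the sign of $\Delta_3$ can be read off.
\end{proof}

\begin{thm}\label{t:even}
Suppose $n\ge8$ is even and $n\in I$. If $I=\{n-1,n\}$, then $\M=\{(1^n),\sS'\}$. If $n-1\in I$ and $\max I^*$ is odd, then $\M=\{(1^n)\}$. Otherwise $\M=\{\sS'\}$, except that $\M=\{\sS',\sW\}$ in case {\rm(i)} of Lemma \ref{l:even} and $\M=\{\sW\}$ in case {\rm(ii)}.
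\end{thm}

\begin{proof}
If $n-1\in I$, the terms $j=0$ and $j=1$ cancel in $\lambda_{(1^n)}-\lambda_{\sS'}$, leaving
\[\lambda_{(1^n)}-\lambda_{\sS'}=n(n-2)!\sum_{j\in J,\ j\ge2}\frac{(-1)^{j+1}}{j!}.\]
A nonempty sum of this form has the sign of its first term, which is positive exactly when $\max I^*$ is odd. All exceptions in Lemma \ref{l:even} have $\max I^*=n-2$, which is even. Now apply Theorem \ref{t:LXZ}(c).
\end{proof}

For odd $n$, put
\[\Delta_4=-1+\sum_{j\in J,\ j\ge2}\frac{n+j-3}{j!}.\]

\begin{thm}\label{t:odd}
Suppose $n\ge7$ is odd and $n-1,n\in I$.

{\rm(a)} If all of $I^*$ is odd, then $\M$ is $\{(1^n)\}$, $\{(1^n),\sT',\sW,\sW'\}$ or $\{\sT'\}$ according as $\Delta_4$ is positive, zero or negative.

{\rm(b)} Otherwise, at most one $\zeta\in\{(1^n),\sT'\}$ satisfies $\lambda_\zeta\ge\lambda_\sW$. If there is none, then $\M=\{\sW\}$. If there is one, then $\M=\{\zeta\}$ when $\lambda_\zeta>\lambda_\sW$, and $\M=\{\zeta,\sW\}$ when $\lambda_\zeta=\lambda_\sW$.
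\end{thm}

\begin{proof}
Table \ref{tab:ch} gives $1+\chi_\sT=\chi_\sW+2c_2$. Multiplying by the sign and summing over $C(n,I)$, we obtain
\begin{equation}\label{e:conv}
\lambda_{(1^n)}+d_\sT\lambda_{\sT'}=(1+d_\sT)\lambda_{\sW'}-n(n-1)[2\in I].
\end{equation}
In (a), $\lambda_\sW=\lambda_{\sW'}$ is therefore a proper convex combination of $\lambda_{(1^n)}$ and $\lambda_{\sT'}$, and \eqref{e:cyc} gives $\lambda_{(1^n)}-\lambda_\sW=n(n-3)!\,\Delta_4$. In (b) we have $\lambda_{\sW'}<\lambda_\sW$, since $\x_\sW(1)=0$ and $\x_\sW(j)>0$ for $j\ge3$. Then \eqref{e:conv} gives $\min\{\lambda_{(1^n)},\lambda_{\sT'}\}<\lambda_\sW$. Both parts now follow from Theorem \ref{t:LXZ}(d).
\end{proof}

Conjecture 6.1 of \cite{LXZ} asserts that $\lambda_{\sW'}<\max\{\lambda_{(1^n)},\lambda_\sW,\lambda_{\sT'}\}$ under the hypothesis of Theorem \ref{t:odd}. The proof shows exactly when this fails.

\begin{cor}
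The conjectured inequality fails if and only if all of $I^*$ is odd and $\Delta_4=0$. This happens for $n=h!-h+3$ and $I=\{n-h,n-1,n\}$, for every even $h\ge4$.
\end{cor}

\section{$\Cay(S_n,\Sigma)$ with $\Sigma$ a conjugacy class}\label{s:PP}

Until Theorem \ref{t:PP}, assume that $n\ge17$ and that $\sigma$ has $f\le1$ fixed points. Put $M(\sigma)=\max_{\zeta\in\mathcal E}\x_\zeta(\sigma)$, $q=c_2$, $c=c_3$ and $\bar q=\max\{1,q-f\}$. Let $s$ be the number of cycles of length at least $3$. Say that $\sigma$ is of \emph{kind II} if $f=1$ and $q\le1$, and of \emph{kind I} otherwise. With $D(n)=n(n-2)(n-4)/3$, define
\[K=K(\sigma)=\binom{n-1}2\Big/\bar q\quad\text{(kind I)},\qquad K=\frac{D(n)}{\max\{1,2c\}}\quad\text{(kind II)}.\]
For the two cycle types $(4^4,1)$ and $(5,4^3,1)$ we use instead the smaller values $K=425$ and $K=748$.

In Lemma \ref{l:thin}(b), let $\tau$ consist of the fixed point, if any, together with the $2$-cycle, if any, in kind II. The number $\Lambda$ of remaining cycles satisfies
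\begin{equation}\label{e:La}
\Lambda=q+s\le\frac{n+\bar q}3\quad\text{(kind I)},\qquad \Lambda=s\le\frac{n-1-2q+c}4\quad\text{(kind II)}.
\end{equation}

\begin{lem}\label{l:low}
We have $M(\sigma)\ge1/K$, and $\x_\zeta(\sigma)\le M(\sigma)$ if $\zeta$ has level $1$, $2$, $3$ or $4$.
\end{lem}

\begin{proof}
In kind II, by \cite[Table 1]{PP}, the characters of $\sX$, $(n-4,3,1)$, $(n-4,2^2)$, $(n-4,2,1^2)$ and $(n-4,1^4)$ take the respective values
\begin{equation}\label{e:four}
c_4-q,\qquad -c_4,\qquad -q,\qquad c_4+q-1,\qquad -c_4 .
\end{equation}
For the first claim in kind I, use $\sT$ if $q>f$; if $q=f=0$, use $\sW'$ for even $\sigma$ and $\sS'$ for odd $\sigma$. In kind II use $\sU$ if $c=0$ and $\sV$ if $c\ge1$, which also shows $M\ge1/D(n)$. For the two special types use $\sX$.

\emph{Level at most $3$.} The partitions outside $\mathcal E$ are $\sW,\sV',\sU',\sY,\sY'$. If $f=1$, then $\chi_\sW\le0$, $\chi_\sV=\chi_\sY=c$ and $\chi_\sU=1-c$. Since $d_\sV<\min\{d_\sY,d_\sU\}$, all five values are at most $\max\{\x_\sV,\x_\sU\}$. If $f=0$ and $\sigma$ is odd, then $M\ge1/(n-1)$, whereas $\chi_\sW\le1$ and the characters of level $3$ have absolute value at most $n/2$.

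If $f=0$ and $\sigma$ is even, only $\chi_\sY=c+q-1$ needs attention. For $q=0$ we have $\x_\sY\le\x_\sV$. For $q\ge1$ we have $c+q-1\le q(n-3)/3$, that is, $\x_\sY\le1/K$. (When $q=1$, use the fact that $\sigma$ has a second cycle of even length.)

\emph{Level $4$.} In kind I, Lemma \ref{l:thin}(b) applies with
\[Z\le1+s+\tfrac{q(q+1)}2\le\bar q\big(3+\tfrac{7n}{12}\big)\le\bar q\,\tfrac{n(n-7)}{12}=F_4(n)/K.\]
In kind II with $\sigma$ odd, $\sT'$ or $\sW'$ gives $M\ge1/\binom{n-1}2$, and the values \eqref{e:four} have absolute value at most $n/4\le F_4(n)/\binom{n-1}2$. If $\sigma$ is even, only $(n-4,2,1^2)$ needs attention. Its degree $n(n-2)(n-3)(n-5)/8$ exceeds both $D(n)$ and $2d_\sX$, and its character is at most $\max\{1,2\chi_\sX\}$.
\end{proof}

It remains to prove that
\begin{equation}\label{e:goal}
K\,|\x_\zeta(\sigma)|\le1\qquad\text{whenever $\zeta$ has level $r\ge5$.}
\end{equation}
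We may assume that $\zeta_1\ge\zeta_1'$. For $r\le n/2$ it suffices to show that $KZ\le F_r(n)$.

\begin{lem}
Inequality \eqref{e:goal} holds for $r=5$ and $r=6$.
\end{lem}

\begin{proof}
In kind I, use $q\le2\bar q$ and $2q+3s\le n$. For $r=5$,
\[Z\le1+s+q+\tbinom q2+qs\le\bar q(n+2)\le\bar q\,n(n-3)(n-9)/60=F_5(n)/K.\]
For $r=6$ there are at most $\binom s2+\binom q3$ further sets, so
\[Z\le\bar q(n+2+n^2/10)\le\bar q\,n(n-3)(n-4)(n-11)/360=F_6(n)/K.\]

In kind II, put
\[A_5=\frac{F_5(n)}{D(n)}=\frac{(n-1)(n-3)(n-9)}{40(n-4)},\qquad A_6=\frac{F_6(n)}{D(n)}=\frac{(n-1)(n-3)(n-11)}{240}.\]
If $c\ge1$, then $Z\le1+s\le c(n+4)/4\le2cA_5$ for $r=5$, and $Z\le1+s+\binom c2\le c(5n+4)/12\le2cA_6$ for $r=6$. If $c=0$ and $r=6$, then $Z\le1+(n-1)/4\le A_6$. If $c=0$ and $r=5$, the $4$-cycles are not counted, so $Z\le1+c_5$. Now $c_5\le2$ and $A_5>3$ for $n=17$, while $c_5\le3$ and $A_5>4$ for $n=18$. For $n\ge19$ we have $A_5\ge1+(n-1)/5$.
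\end{proof}

\begin{lem}
Inequality \eqref{e:goal} holds for $n\ge23$ and $7\le r\le n/2$.
\end{lem}

\begin{proof}
Put $m=\max\{23,2r\}$ and $\rho=(m-1)/(n-1)\le1$. In kind I let $K_*(n)=\binom{n-1}2$ and $i=\lfloor r/2\rfloor$. In kind II let $K_*(n)=D(n)$ and $i=\lfloor r/3\rfloor$. Since $(1+z)\ln(1+z)\le3z/2$ on $[0,1]$, the function $\rho^{-1}\ln(1+\rho^{3/2})$ is increasing on $(0,1]$. Hence $1+\rho^{3/2}\le2^\rho$, and
\[Z\le\sum_{j\le i}\binom\Lambda j\le\rho^{-3i/2}(1+\rho^{3/2})^\Lambda\le\rho^{-3i/2}\,2^{\rho\Lambda}.\]
By \eqref{e:La}, $K2^{\rho\Lambda}/K_*(n)$ is at most $2^{\rho(n+\bar q)/3}/\bar q$ in kind I, and at most $2^{\rho(n-1+c)/4}/\max\{1,2c\}$ in kind II. These functions are log-convex for $1\le\bar q\le n/2$ and $1\le c\le(n-1)/3$. Evaluating at the endpoints and at $c=0$ gives
\[K2^{\rho\Lambda}\le\frac{K_*(n)}{K_*(m)}\,G(m),\qquad G(m)=\max\Big\{\tbinom{m-1}22^{(m+1)/3},\ (m-1)2^{m/2},\ D(m)2^{(m-1)/4}\Big\}.\]

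We claim that $G(m)\le F_r(m)$. For $7\le r\le11$ we have $G(23)<139000<144210\le F_r(23)$. For $r=12$ we have $G(24)<190000<208012=F_{12}(24)$. Each further increase of $r$ multiplies the Catalan number $F_r(2r)$ by more than $3$ and $G(2r)$ by less than $3$.

Finally, $F_r(n)/K_*(n)$ is a product of $e$ linear factors, where $e=r-2$ in kind I and $e=r-3$ in kind II. Its quotient by $(n-1)^e$ is nondecreasing for $n\ge m$; in kind I, group the factors $n$ and $n-3$ to see this. As $3i/2\le e$, we conclude that
\[KZ\le\rho^{-e}\frac{K_*(n)}{K_*(m)}F_r(m)\le F_r(n).\qedhere\]
\end{proof}

For larger levels we need a lower bound on the degree. We obtain it by a branching induction of the kind used in \cite{PP}. Put $g(2a+1)=\binom{2a+1}{a-1}$ and $g(2a+2)=2g(2a+1)$. Then $1.9\,g(n-1)\le g(n)\le2g(n-1)$ for $n\ge10$, and $g(2a)=(a-1)F_a(2a)$.

\begin{lem}\label{l:dim}
If $\zeta\vdash n\ge17$ has level greater than $n/2$, then $d_\zeta\ge g(n)$. If $n=18$, then $d_\zeta\ge39468$.
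\end{lem}

\begin{proof}
We prove $d_\zeta\ge g(n)$ for all $n\ge10$, except for $(4^3)$ and $(3^4)$, working up to conjugation. For $n=10$ the shapes $(4,3,3),(4,4,2),(4,4,1,1),(4,3,2,1)$ have degrees $210,252,300,768$, and $g(10)=168$.

The other rectangles arise from $(5^3)$ and $(4^4)$, of degrees $6006$ and $24024$, by adding rows and columns. Adding a column to $(a^b)$, with $a,b\ge3$, multiplies the degree by $\prod_{i=1}^b\frac{ab+i}{a+i}\ge2^b$. So these rectangles have degree at least $2^n/6\ge g(n)$. The shapes $(5,4,4)$ and $(4^3,1)$ have degrees $2574$ and $3432$, which exceed $g(13)$, and $(a,a,1)$ has degree $g(2a+1)$.

Any other $\zeta$ has at least two corners $u$. Each $\zeta-u$ is either covered by induction or, when $n=2a+1$, is up to conjugation $(a,\eta)$ with $\eta\vdash a$ nonlinear. In the latter case Lemma \ref{l:thin}(a) gives $d_{\zeta-u}\ge(a-1)F_a(2a)=g(n-1)$. Hence $d_\zeta\ge2g(n-1)\ge g(n)$.

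For $n=18$, the rectangles have degree at least $2^{18}/6$. For other shapes, at most one $\zeta-u$ is $(8,8,1)$ or its conjugate, so $d_\zeta\ge g(17)+2g(16)=39468$.
\end{proof}

\begin{lem}\label{l:small}
Inequality \eqref{e:goal} holds for $17\le n\le22$ and $r\ge7$.
\end{lem}

\begin{table}[ht]\centering\small
\begin{tabular}{lrrrrrr}\toprule
$n$ & 17&18&19&20&21&22\\\midrule
$\Theta$, upper bound on $K2^\Lambda$ &8840&11968&25840&30720&72352&84480\\
$\binom{n-1}7$ &11440&19448&31824&50388&77520&116280\\
$\min_{7\le r\le n/2}F_r(n)$ &4862&4862&16796&16796&58786&58786\\\midrule
$\delta$, lower bound on $d_\zeta$ &19448&39468&75582&151164&293930&575586\\
bound on $K|\chi_\zeta|$, kind I &17280&39168&51408&98496&283734&352800\\
\quad attained at $(f,q)$ &$(1,2)$&$(0,0)$&$(0,8)$&$(1,2)$&$(0,9)$&$(0,8)$\\
bound on $K|\chi_\zeta|$, kind II &13260&26880&48450&115200&271320&316800\\
\quad attained at $(q,c)$ &$(0,1)$&$(0,3)$&$(0,2)$&$(0,1)$&$(0,0)$&$(0,0)$\\\bottomrule
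\end{tabular}
\caption{Numerical data for Lemma \ref{l:small}}\label{tab:num}
\end{table}

\begin{proof}
The first row of Table \ref{tab:num} follows from \eqref{e:La}. Here and below, note that for $n=17,18$ the two special types are the only ones of kind II with $c=0$ and $s=4$.

If $\zeta$ is a hook, then $K|\chi_\zeta|\le KZ\le\Theta\le\binom{n-1}7\le d_\zeta$. If $\zeta=(n-r,r)$, then $\chi_\zeta(\sigma)$ is the coefficient of $z^r$ in $(1-z^a)\prod(1+z^k)$. The product is over the $\Lambda$ cycles outside $\tau$, and $a=1,2,4$ for $\tau=\emptyset,(1),(2,1)$. Sets of cycles with a given total length form an antichain, so Sperner's theorem gives $|\chi_\zeta|\le\max\{2,\frac38\,2^\Lambda\}$. Thus $K|\chi_\zeta|\le\frac38\Theta\le F_r(n)=d_\zeta$.

Every other $\zeta$ has $d_\zeta\ge\delta$. For $r>n/2$ this is Lemma \ref{l:dim}. For $r\le n/2$, Lemma \ref{l:thin}(a) gives $d_\zeta\ge(r-1)F_r(n)$, and its first inequality gives $d_\zeta\ge70720$ when $(n,r)=(18,9)$. It therefore suffices to bound $K|\chi_\zeta|$ by $\delta$.

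Put $(\beta_1,\dots,\beta_7)=(1,2,3,3,4,4,5)$. By \eqref{e:strips}, for $k\ge3$ a partition of $m\le22$ has at most $\beta_{\lfloor m/3\rfloor}$ strips of length $k$.

\emph{Kind I.} If $\sigma$ has type $(2^q)$, the bound of Fomin and Lulov \cite{FL} gives $\chi_\zeta(\sigma)^2\le4^q\binom{2q}q^{-1}d_\zeta<6d_\zeta$. This suffices, as $K<20$. Otherwise $q\le10$. On type $(2^q,1^f)$, a nonzero character has absolute value $\binom qad_\mu d_\nu$, where $(\mu,\nu)$ is the $2$-quotient and $a=|\mu|$. The maximum $b_q$ of this expression, for $q=0,\dots,10$, is
\[1,\ 1,\ 2,\ 3,\ 8,\ 20,\ 80,\ 210,\ 672,\ 2688,\ 10080.\]
Deleting the $s$ longer cycles first, and writing $w=\lfloor n/3\rfloor$, we get
\[|\chi_\zeta(\sigma)|\le b_q\,\beta_w\beta_{w-1}\cdots\beta_{w-s+1},\qquad s\le\lfloor(n-f-2q)/3\rfloor .\]
Multiplying by $K$ and maximizing over $(f,q)$ gives the row for kind I.

\emph{Kind II.} Delete cycles in decreasing order of length. When $i$ cycles of length at least $3$ remain and the longest has length $k\ge4$, there are at most $ik+3$ boxes, hence at most $i$ strips of length $k$. When only $i$ cycles of length $3$ remain outside $\tau$, there are at most $\beta_{i+q}$ strips. On the types $(1),(2,1),(3,1),(3,2,1)$, all irreducible characters have absolute value at most $1$. Hence
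\[|\chi_\zeta(\sigma)|\le\frac{s!}{c!}\prod_{i=2}^c\beta_{i+q}.\]
Multiplying by $K$, using \eqref{e:La} and maximizing over $(q,c)$ gives the row for kind II. Both rows are at most $\delta$.
\end{proof}

\begin{lem}\label{l:all}
Inequality \eqref{e:goal} holds for all $n\ge17$.
\end{lem}

\begin{proof}
We use induction on $n$. By the preceding lemmas we may assume that $n\ge23$ and $r>n/2$. The modified Frobenius coordinates $z$ of $\zeta$ (arm and leg lengths plus $\frac12$) have sum $n$ and are at most $(n-2)/2$. Since $|C_1|\le\frac12\sum z^2$ and $3C_2=\sum(z^3-z/4)$, we obtain from \eqref{e:xy} that
\[x\le\frac{n-9}{4(n-2)}<\frac14,\qquad y\le\frac{n(n-2)}{4(n-1)(n-3)}+\frac4{(n-2)(n-3)}<0.3.\]
We apply Lemma \ref{l:gain} with $t\le\max\{4,n/9\}$. Each resulting $\mu$ has at least $19$ boxes and level greater than $n/2-t>5$. By induction, it is enough to check that $\gamma\le K(\sigma^-)/K(\sigma)$.

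\emph{Case 1: $c\ge1$.} Delete a $3$-cycle. Then $\gamma=(2+x)/3$, which is less than $0.725$ for $n\le25$ and less than $\frac34$ for all $n$. The ratio $K(\sigma^-)/K(\sigma)$ is $\binom{n-4}2/\binom{n-1}2$ in kind I. In kind II it is at least $\frac{D(n-3)}{D(n)}\cdot\frac{n-1}{n-4}$, because $c\le(n-1)/3$. Both expressions increase with $n$, exceed $0.726$ at $n=23$, and exceed $\frac34$ at $n=26$.

\emph{Case 2: $c=0$ and $q\ge2$.} Delete two $2$-cycles. Then $\gamma<0.65$. Whatever the kind of $\sigma^-$, the ratio is at least $\binom{n-5}2/\binom{n-1}2>0.66$.

\emph{Case 3: $c=0$, $q\le1$ and $s\ge9$.} Delete a shortest cycle of length $t\ge4$. Then $n\ge9t$ and $\gamma\le\frac23$, while the ratio is at least $(1-\frac t{n-4})^3\ge(\frac78)^3>\frac23$.

\emph{Case 4: $c=0$, $q\le1$ and $s\le8$.} Here we argue directly. As in Lemma \ref{l:small}, $|\chi_\zeta(\sigma)|\le s!$. In kind II we have $n\ge4s+1$ and $K=D(n)$. In kind I we have $n\ge4s$ and $Ks!\le D(n)(s-1)!$. By Lemma \ref{l:dim}, it suffices to show that $D(n)s!\le g(n)$ for $s\le8$ and $n\ge\max\{23,4s+1\}$. As $g(n)/D(n)$ is increasing, we need only check $(n,s)=(23,5),(25,6),(29,7),(33,8)$. At these pairs $\lfloor g(n)/D(n)\rfloor$ is $374$, $1107$, $10400$, $104880$, which exceeds $s!$ in each case.
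\end{proof}

\begin{thm}\label{t:PP}
Let $n\ge17$, and let $\Sigma$ be the conjugacy class of any $\sigma\ne1$ in $S_n$. Then the strictly second largest eigenvalue of $\Cay(S_n,\Sigma)$ is $|\Sigma|\max_{\zeta\in\mathcal E}\x_\zeta(\sigma)$.
\end{thm}

\begin{proof}
Linear partitions give the eigenvalues $\pm|\Sigma|$, so we need the maximum of $\x_\zeta(\sigma)$ over nonlinear $\zeta$. If $\sigma$ has at least two fixed points, it is attained by $\sS$, by Theorem \ref{t:two}. Otherwise it is attained in $\mathcal E$, by Lemmas \ref{l:low} and \ref{l:all}.
\end{proof}

The bound $17$ is best possible: as observed in \cite{PP}, for the class $(5^3,1)$ of $S_{16}$ the eigenvalue comes from $(11,5)$ and from no member of $\mathcal E$.

\begin{thebibliography}{99}
\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer. Proof of Aldous' spectral gap conjecture. J. Amer. Math. Soc., 23:831--851, 2010.
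\bibitem{DS} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. Z. Wahrsch. Verw. Gebiete, 57:159--179, 1981.
\bibitem{FL} S. Fomin and N. Lulov. On the number of rim hook tableaux. Zap. Nauchn. Sem. POMI, 223:219--226, 1995.
\bibitem{JK} G. James and A. Kerber. The Representation Theory of the Symmetric Group. Addison-Wesley, 1981.
\bibitem{LS} M. Larsen and A. Shalev. Characters of symmetric groups: sharp bounds and applications. Invent. Math., 174:645--687, 2008.
\bibitem{LXZ0} Y. Li, B. Xia and S. Zhou. Aldous' spectral gap property for normal Cayley graphs on symmetric groups. European J. Combin., 110:103657, 2023.
\bibitem{LXZ} Y. Li, B. Xia and S. Zhou. The second largest eigenvalue of normal Cayley graphs on symmetric groups generated by cycles. J. Combin. Theory Ser. A, 2024. Numbering follows arXiv:2302.04022.
\bibitem{LZ} C. Lv and S. Zhou. The Aldous property for normal Cayley graphs on symmetric groups. arXiv:2607.29018, 2026.
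\bibitem{Mac} I. G. Macdonald. Symmetric Functions and Hall Polynomials, 2nd ed. Oxford Univ. Press, 1995.
\bibitem{MR} R. Maleki and A. S. Razafimahatratra. On the second eigenvalue of a Cayley graph of the symmetric group. arXiv:2108.13585, 2021.
\bibitem{PP} O. Parzanchevski and D. Puder. Aldous's spectral gap conjecture for normal sets. Trans. Amer. Math. Soc., 373:7067--7086, 2020. Numbering follows arXiv:1804.02776.
\bibitem{SZ} J. Siemons and A. Zalesski. On the second largest eigenvalue of some Cayley graphs of the symmetric group. J. Algebraic Combin., 55:989--1005, 2022.
\end{thebibliography}
\end{document}
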